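\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Bun}{Bun}

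\begin{document}

\title[The Hitchin system for arbitrary framings]{The Hitchin system for arbitrary framings of $G$--Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact Riemann surface of genus at least two, $D\subset X$ a nonempty finite set and $G$ a connected complex reductive group. Every choice of closed subgroups $H_x\subset G$, $x\in D$, gives a symplectic moduli space of framed $G$--Higgs bundles. We determine its Hitchin system with no restriction on these subgroups. All fibers of the Hitchin map have the same dimension, and the Hitchin functions form a completely integrable system exactly when every $H_x$ is spherical. After a finite base change they can always be completed, by rational functions, to an algebraically completely integrable system. An example shows that poles cannot be avoided. For $G$ semisimple and simply connected, we prove that the Stein factorization of the Hitchin map is a flat surjection onto an affine space, for all framings and in all Lie types.
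\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hitchin showed in \cite{Hi} that invariant polynomials of the Higgs field turn a moduli space of Higgs bundles into an algebraically completely integrable system over an affine space. Bottacin \cite{Bo} and Markman \cite{Ma} extended this to Higgs fields with poles, where the moduli space is only Poisson. A symplectic space is recovered by adding a level structure at the poles.

Biswas, Logares and Pe\'on-Nieto \cite{BLP1,BLP2} studied level structures along a reduced divisor $D$ on a Riemann surface $X$. Given a reductive group $G$ and closed subgroups $H_x\subset G$, $x\in D$, a framed $G$--Higgs bundle has a reduction to $H_x$ at each $x\in D$, and a logarithmic Higgs field whose residue at $x$ annihilates the Lie algebra of $H_x$. They proved that the moduli space $\cM_{FH}(G)$ of stable objects is symplectic. For trivial $H_x$ they found that there are too few Hitchin functions for complete integrability, and they constructed a subsystem with semiabelian fibers. General subgroups are discussed in the last remark of \cite{BLP2}.

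The other well studied case is that of parabolic $H_x$. Complete integrability is then due to Faltings \cite{Fa} and to Baraglia, Kamgarpour and Varma \cite{BKV}. The base is already delicate in this case. Baraglia and Kamgarpour \cite{BK} computed the image of the Hitchin map for the classical groups and $G_2$, and found that it can be singular in type $D$. Some further local structures were considered in \cite{LOZ}.

Here the subgroups $H_x$ are arbitrary. They may be disconnected or non-reductive. Assume that $X$ has genus at least two, and write $\dim\cM_{FH}(G)=2d$. The complexity of $G/H_x$ is the codimension of a general orbit of a Borel subgroup, and $H_x$ is called spherical if it vanishes. Let $c$ be the sum of these complexities.

Our results are as follows.
\begin{enumerate}
\item \textit{Every nonempty fiber of the Hitchin map on $\cM_{FH}(G)$ has pure dimension $d+c$. Each component of a general fiber is birational to the product of a semiabelian variety and a cotangent bundle of dimension $2c$.} (See Theorem \ref{thm:fibers}.)

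\item \textit{The Hitchin functions form an algebraically completely integrable system if and only if every $H_x$ is spherical. For all $H_x$, they extend to such a system by $c$ rational functions once the eigenvalues of the residues are ordered.} (See Corollary \ref{cor:aci}.)

\item \textit{Let $G$ be semisimple and simply connected. For all $H_x$, the integral closure of the algebra of Hitchin functions in the function field of $\cM_{FH}(G)$ is a polynomial algebra. The resulting map to an affine space is flat and surjective, and its general fiber is irreducible.} (See Theorem \ref{thm:base}.)

\item \textit{There is a framing for which the Hitchin functions cannot be completed to an integrable system by holomorphic functions.} (See Theorem \ref{thm:example}.)
\end{enumerate}

The main result is (3). It is a global counterpart of Knop's theorem \cite{Kn} that the invariant moment map of a cotangent bundle factors through a flat map onto the quotient of a vector space by a reflection group. In particular, the singularities found in \cite{BK} disappear on passing to the Stein factorization.

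The reduction of an arbitrary framing to a family of parabolic ones uses the equivariant geometry of cotangent bundles, due to Knop, Vinberg, Timashev and Zhgoon. We then describe the base explicitly for semisimple residues. To reach nilpotent residues we construct vector fields on the base which move the eigenvalues of the residue. They come from traces of differential forms, a step suggested by Schlessinger's proof of the rigidity of quotient singularities \cite{Sc}. Related questions on bases of compact Lagrangian fibrations and on finite images of smooth varieties are treated in \cite{OA,Li}; those papers are not used here.

We do not decide whether regular functions suffice in (2) when the $H_x$ are reductive; see Remark \ref{rem:BJ}.

Section \ref{se2} presents the moduli spaces as symplectic reductions. Section \ref{se3} bounds the dimension of the Hitchin fibers, and Section \ref{se4} proves (1) and (2). The base is studied in Section \ref{se5}. The example is in Section \ref{se6}.

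\section{Framed $G$--Higgs bundles and symplectic reduction}\label{se2}

\subsection{Framings and the residue map}

Throughout, $X$ is a compact connected Riemann surface of genus $g\geq2$, and $D$ is a reduced divisor with $n\geq1$ points. Let $G$ be a connected complex reductive group, with Lie algebra $\fg$, center $Z(G)$ and Weyl group $W$. Fix a nondegenerate invariant symmetric form on $\fg$ and a topological type of $G$--bundles.

A $D$--twisted Higgs bundle is a $G$--bundle $E$ with a section $\theta$ of $\ad(E)\otimes K_X(D)$. Let $\cN$ be the moduli orbifold of the stable ones. Let $\cF$ be the moduli space of stable $D$--twisted Higgs bundles together with a trivialization of $E|_D$. Put
$$
\Gamma=G^D/Z(G),
$$
with $Z(G)$ embedded diagonally. By \cite[Sections 5 and 7]{BLP2}, the space $\cF$ is smooth and symplectic of dimension $2(g-1+n)\dim G$. Its symplectic form is the differential of the tautological one-form, and $\cF\to\cN$ is a $\Gamma$--torsor. The stabilizer of a point of $\cF$ is the finite group $\mathrm{Aut}(E,\theta)/Z(G)$.

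We identify the Lie algebra $\fk$ of $\Gamma$ with its dual, and also with the orthogonal complement of the diagonal center in $\fg^D$. Fix a Cartan subalgebra $\ft\subset\fk$. By the residue theorem, the residues of $\theta$ define a map
$$
\res:\cF\longrightarrow\fk .
$$
Contracting the tautological form with an infinitesimal change of trivialization gives the pairing with $\res$, up to sign. We choose the sign in Serre duality so that the moment map of $\Gamma$ is $-\res$.

Let $p_i$ be homogeneous generators of $\C[\fg]^G$, of degrees $d_i$. On every moduli space below, the Hitchin map is denoted by
$$
h=(p_i(\theta))_i,\qquad\text{with values in}\quad \cB=\bigoplus_iH^0(X,K_X^{d_i}(d_iD)).
$$
Pullbacks of polynomials on $\cB$ are called Hitchin functions. They Poisson commute on $\cF$ \cite[Section 7]{BLP2}, and they include the invariant polynomials of $\res$.

Let $\cB^{\rm int}\subset\cB$ be the open set where the cameral cover is integral. A Higgs field over $\cB^{\rm int}$ is compatible with no proper parabolic reduction, so it is stable. The map $h:\cN\to\cB$ is proper over $\cB^{\rm int}$ \cite{Fa,Ng}.

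Let $\cF^\circ\subset\cF$ be the open set of points over $\cB^{\rm int}$ with trivial stabilizer. A general Higgs bundle without poles has a smooth connected cameral cover and automorphism group $Z(G)$ \cite{Fa,DG}. Its $D$--twisted cameral cover is flat over $X$ and agrees with the untwisted one outside $D$, so it is integral. Hence $\cF^\circ$ meets $\res^{-1}(0)$.

\begin{lemma}\label{lem:res}
The map $\res$ is smooth and surjective. Each fiber is irreducible and meets $\cF^\circ$.
\end{lemma}

\begin{proof}
The moment map of an action with finite stabilizers is smooth. So $\res(\cF^\circ)$ is open. It contains $0$ and is stable under scaling, hence it equals $\fk$.

Fix $\xi\in\fk$. The fiber $\res^{-1}(\xi)$ has pure dimension $\dim\cF-\dim\Gamma$. Project it to the stack of bundles trivialized over $D$, which is smooth and irreducible of dimension $\frac12\dim\cF$. Suppose that $h^0(\ad E)=\dim Z(G)+k$. The Higgs fields on $E$ with residue $\xi$, if there are any, form an affine space of dimension
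$$
h^0(\ad E\otimes K_X)=\tfrac12\dim\cF-\dim\Gamma+k .
$$
Over the open set $k=0$ they form an affine bundle, by Serre duality. The locus with a given $k>0$ has codimension greater than $k$; this is the very good property of \cite[Proposition 2.1.2]{BD}, applied to the adjoint group. So that locus contributes no component.
\end{proof}

\subsection{The moduli space attached to a $\Gamma$--variety}

Let $Y$ be a smooth irreducible $\Gamma$--variety, and let $\mu_Y:T^*Y\to\fk$ be its moment map. The symplectic reduction of $\cF\times T^*Y$ is
\begin{equation}\label{eq:MY}
\cM(Y)=(\cF\times_{\fk}T^*Y)/\Gamma .
\end{equation}
By Lemma \ref{lem:res} it is an irreducible symplectic orbifold. Its dimension is $2d$, where
$$
d=(g-1)\dim G+\dim Z(G)+\dim Y .
$$
The Hitchin functions on $\cF$ are $\Gamma$--invariant, so they descend to commuting functions on $\cM(Y)$.

Let $H\subset\Gamma$ be a closed subgroup with Lie algebra $\fh$. Then
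$$
\cM(\Gamma/H)=\res^{-1}(\fh^\perp)/H .
$$
If $H$ is the image of $\prod_{x\in D}H_x$, this is the space $\cM_{FH}(G)$ of \cite{BLP2}. The two symplectic forms agree, since both are the differential of the tautological form. We shall not need $H$ to be a product.

Let $B\subset\Gamma$ be a Borel subgroup. The \emph{complexity} $c$ of $Y$ is the codimension of a general $B$--orbit. The \emph{rank} $r$ of $Y$ is the rank of the lattice of weights of $B$--semi-invariant rational functions. For $\cM_{FH}(G)$, the number $c$ is the sum of the complexities of the spaces $G/H_x$, because a Borel subgroup contains the center.

\subsection{Recollection: cotangent bundles of $\Gamma$--varieties}

We need two classical facts.
\begin{enumerate}
\item[(V)] The set of points of $Y$ whose $B$--orbit has dimension $k$ has dimension at most $k+c$ \cite{Vi1}.
\item[(S)] If $\xi\in\fk$ has adjoint orbit $O$, then the variety of Borel subalgebras containing $\xi$ has dimension $\dim\Gamma/B-\frac12\dim O$ \cite{St}.
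\end{enumerate}

A closed subgroup $S\subset\Gamma$ is \emph{horospherical} if $[P,P]\subset S\subset P$ for a parabolic subgroup $P$. Then $\Gamma/S$ has complexity zero, and $A=P/S$ is a torus. Let $\fp=\fl\oplus\fp_u$ be a Levi decomposition. After conjugation, the center $\fz$ of $\fl$ lies in $\ft$. The annihilator of the Lie algebra of $S$ is $\fa+\fp_u$, for a subspace $\fa\subset\fz$ dual to the Lie algebra of $A$. Projection to $\fa$ defines
$$
\lambda:T^*(\Gamma/S)=\Gamma\times^S(\fa+\fp_u)\longrightarrow\fa .
$$

The next theorem builds on Knop's work \cite{Kn}. It is due to Vinberg \cite{Vi2} for quasi-affine $Y$, to Timashev \cite{Ti} for a larger class, and to Zhgoon \cite[Sections 6 and 7]{Zh} in general.

\begin{theorem}\label{thm:hor}
There are a horospherical subgroup $S$ with $\dim A=r$, a smooth irreducible variety $\Sigma$ of dimension $c$ with trivial $\Gamma$--action, and a $\Gamma$--equivariant symplectic rational Galois covering
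$$
T^*(\Gamma/S)\times T^*\Sigma\dashrightarrow T^*Y
$$
commuting with the moment maps. Its Galois group is the little Weyl group $W_Y$. Together with $\lambda$, it identifies its source birationally with an irreducible component of $T^*Y\times_{\ft/W^D}\ft$.
\end{theorem}

In \cite{Zh} the source is the cotangent bundle of a variety of horospheres. That variety is horospherical, hence birational to a product $\Gamma/S\times\Sigma$ \cite[Section 2]{Kn}. The last assertion follows by comparing degrees: by Knop's definition, $W_Y$ is the Galois group of such a component over $T^*Y$.

\section{The dimension of the Hitchin fibers}\label{se3}

Let $\mathbf N$ be the stack of all $D$--twisted Higgs bundles of the fixed topological type, with no stability condition. Put
$$
\mathbf M(Y)=\mathbf N\times_{[\fk/G^D]}[T^*Y/G^D].
$$
Rigidifying its stable locus by $Z(G)$ gives $\cM(Y)$.

\begin{proposition}\label{prop:bound}
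Every fiber of $h:\mathbf M(Y)\to\cB$ has dimension at most $(g-1)\dim G+\dim Y+c$. Consequently, every fiber of $h:\cM(Y)\to\cB$ has dimension at most $d+c$.
\end{proposition}

\begin{proof}
Fix $b\in\cB$. The residue of a Higgs field over $b$ lies in one of finitely many adjoint orbits. Fix such an orbit $O$ and a point $\xi\in O$. Let $\mathbf N_{b,O}\subset\mathbf N$ be the locus over $b$ with residue in $O$. The fibers of $\mathbf M(Y)\to\mathbf N$ over this locus are isomorphic to $\mu_Y^{-1}(\xi)$. So it is enough to prove that
\begin{align}
\dim\mathbf N_{b,O}&\leq(g-1)\dim G+\tfrac12\dim O,\label{eq:b1}\\
\dim\mu_Y^{-1}(\xi)&\leq\dim Y+c-\tfrac12\dim O.\label{eq:b2}
\end{align}

Let $\mathbf N'$ be the stack of Higgs bundles together with a Borel subalgebra containing the residue at each point of $D$. The zero fiber of $h$ on $\mathbf N'$ is, as a set, the global nilpotent cone for bundles with full flags. Its dimension is $(g-1)\dim G+\dim\Gamma/B$ \cite{Fa,Gi,BKV}. Scaling the Higgs field moves any point of $\mathbf N'$ towards this fiber. By semicontinuity, the same number bounds the dimension of every fiber. Now (S), applied to $\mathbf N'\to\mathbf N$, gives \eqref{eq:b1}.

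Next consider the pairs $(\alpha,\fb)$, where $\alpha\in T^*Y$ and $\fb$ is a Borel subalgebra with $\mu_Y(\alpha)\in O\cap\fb$. If $\mu_Y^{-1}(\xi)$ is nonempty, then by (S) they form a variety of dimension
$$
\dim\mu_Y^{-1}(\xi)+\tfrac12\dim O+\dim\Gamma/B .
$$
Take $\fb=\mathrm{Lie}(B)$. The set $O\cap\fb$ lies in finitely many cosets of $\fb^\perp$. The covectors at $y\in Y$ with moment in a given coset form either the empty set or an affine space of dimension $\dim Y-\dim By$. Hence (V) gives $\dim\mu_Y^{-1}(O\cap\fb)\leq\dim Y+c$. This proves \eqref{eq:b2}.
\end{proof}

\section{Abelianization and complete integrability}\label{se4}

The fibers in \cite{BLP2} are already noncompact, so we use the following form of algebraic integrability.

\begin{definition}
An \emph{algebraically completely integrable system} on a symplectic variety of dimension $2d$ is given by $d$ independent commuting rational functions with the following property. Each component of a general fiber is birational to a commutative algebraic group, in such a way that the Hamiltonian vector fields are translation invariant.
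\end{definition}

\subsection{Horospherical framings}

Let $S$, $P$, $A$ and $\fa$ be as above. The torus $A$ acts on $\cM(\Gamma/S)=\res^{-1}(\fa+\fp_u)/S$, with quotient
\begin{equation}\label{eq:Na}
\cN_\fa=\res^{-1}(\fa+\fp_u)/P .
\end{equation}
By Lemma \ref{lem:res}, the map $\lambda:\cN_\fa\to\fa$ is smooth with irreducible fibers. Since $\cN_\fa$ is closed in a $\Gamma/P$--bundle over $\cN$, its Hitchin map is proper over $\cB^{\rm int}$.

\begin{proposition}\label{prop:hor}
Each component $F$ of a general fiber of $h$ on $\cM(\Gamma/S)$ is Lagrangian. It is an extension of an abelian variety by $A$, and the Hamiltonian vector fields of the Hitchin functions are translation invariant on it.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:bound} the fibers have at most half the dimension of $\cM(\Gamma/S)$. The Hitchin functions commute, so a general fiber is smooth and Lagrangian, and their vector fields span its tangent space at each point.

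These vector fields come from $\Gamma$--invariant vector fields on $\cF$, whose local flows preserve stabilizers. Since $F$ meets the dense open set lying over $\cF^\circ$, it is contained in that set. Thus $F\to F/A$ is a principal $A$--bundle over a smooth complete variety.

The tangent bundle of $F/A$ is spanned by commuting vector fields, so $F/A$ is an abelian variety. The vector fields on $F$ are $A$--invariant, hence complete. Their flows lift all translations of $F/A$. The bundle is therefore translation invariant, and $F$ is an extension of $F/A$ by $A$ \cite[Chapter VII]{Se2}. Finally, write an $A$--invariant vector field on $F$ in a translation invariant frame. Its coefficients descend to $F/A$, so they are constant.
\end{proof}

\subsection{Arbitrary framings}

Let $\widetilde\cM(Y)$ be a reduced irreducible component of $\cM(Y)\times_{\ft/W^D}\ft$. The group $W^D$ permutes these components transitively. The map $\cM(Y)\to\ft/W^D$ factors through $h$, so $\widetilde\cM(Y)$ comes from a finite base change of the Hitchin map. It orders the eigenvalues of the residues.

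\begin{theorem}\label{thm:fibers}
Let $Y$ be a smooth irreducible $\Gamma$--variety, and take $S$ and $\Sigma$ as in Theorem \ref{thm:hor}.
\begin{enumerate}
\item The covering $\widetilde\cM(Y)\to\cM(Y)$ is generically Galois with group $W_Y$. There is a birational symplectomorphism
$$
\widetilde\cM(Y)\dashrightarrow\cM(\Gamma/S)\times T^*\Sigma
$$
which takes $h$ to the Hitchin map of the first factor.
\item The image of $h:\cM(Y)\to\cB$ has dimension $d-c$. Every nonempty fiber has pure dimension $d+c$.
\item Each component of a general fiber is birational to $F\times T^*\Sigma$, where $F$ is an extension of an abelian variety of dimension $d-c-r$ by a torus of dimension $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
The covering in Theorem \ref{thm:hor} restricts to an \'etale Galois covering $U'\to U$ between dense $\Gamma$--stable open sets. Apply the reduction \eqref{eq:MY} to $U'$ and $U$. By Lemma \ref{lem:res}, this gives dense open subsets of $\cM(\Gamma/S)\times T^*\Sigma$ and of $\cM(Y)$. The map between them is a symplectic Galois covering with the same group, and it does not change the underlying Higgs bundle. By the last assertion of Theorem \ref{thm:hor}, its source is birational to $\widetilde\cM(Y)$. This proves (1).

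The dimension of $\cM(\Gamma/S)$ is $2(d-c)$. So the image of $h$ has dimension $d-c$, by (1) and Proposition \ref{prop:hor}. Every component of every fiber then has dimension at least $d+c$. Proposition \ref{prop:bound} gives the opposite inequality.

The function $\lambda$ is constant on each component of a Hitchin fiber of $\widetilde\cM(Y)$. Hence the components of a general fiber map birationally onto those of the corresponding fiber in $\cM(Y)$. Now (3) follows from (1) and Proposition \ref{prop:hor}.
\end{proof}

\begin{corollary}\label{cor:aci}
The Hitchin functions form an algebraically completely integrable system on $\cM_{FH}(G)$ if and only if every $H_x$ is spherical. For arbitrary $H_x$, the Hitchin functions and a transcendence basis of $\C(\Sigma)$ form an algebraically completely integrable system on the covering $\widetilde\cM(\Gamma/H)$.
\end{corollary}

\begin{proof}
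There are exactly $d-c$ independent Hitchin functions, so $c=0$ is necessary. It is sufficient by Theorem \ref{thm:fibers} and Proposition \ref{prop:hor}. In general, functions on $\Sigma$ commute with each other and with all functions on $\cM(\Gamma/S)$. The components of a general common level set are the groups $F\times T^*_s\Sigma$, and the functions on $\Sigma$ generate translations of the second factor.
\end{proof}

\begin{remark}
If all $H_x$ are trivial, then $Y=\Gamma$, the group $S$ is maximal unipotent, and $A$ is a maximal torus of $\Gamma$. So $F$ is a torsor under this torus over a Hitchin fiber of $\cN$, as for the subsystem in \cite[Section 7]{BLP2}.
\end{remark}

\section{The Hitchin base}\label{se5}

In this section $G$ is semisimple and simply connected, and $Y=\Gamma/H$ for a closed subgroup $H$.

\subsection{The Stein factorization}

Let $\cB(Y)$ be the spectrum of the integral closure of the algebra of Hitchin functions in the function field of $\cM(Y)$. It is a normal affine variety, finite over $\cB$. The Hitchin map factors through a morphism
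$$
\pi:\cM(Y)\longrightarrow\cB(Y)
$$
with irreducible general fiber, which we call its Stein factorization. Scaling the Higgs field grades the coordinate ring of $\cB(Y)$ positively. Thus $\cB(Y)$ is a cone; let $o$ be its vertex.

By Theorem \ref{thm:fibers} the map $\pi$ is equidimensional. Its target is normal, so it is open. Its image is stable under scaling and contains $o$, the image of a stable bundle with zero Higgs field. Hence $\pi$ is surjective.

The use of a completion in the next proof is modelled on Knop's proof in \cite{Kn} that $W_Y$ is a reflection group.

\begin{lemma}\label{lem:sc}
The smooth locus of $\cB(Y)$ is simply connected.
\end{lemma}

\begin{proof}
Choose a smooth projective equivariant completion $\overline Y$ of $Y$. It is unirational, hence simply connected \cite{Se1}. The stack $\Bun_G$ is simply connected because $G$ is \cite{AB}. By the very good property, the locus $H^0(\ad E)\neq0$ has codimension at least two. So its complement is simply connected as well.

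Form the bundle with fiber $\overline Y$ associated to $E|_D$ over this complement, and let $\mathcal U$ be its cotangent bundle. This is a smooth simply connected Deligne--Mumford stack. It is open in $\mathbf M(\overline Y)$ and has the same function field as $\cM(Y)$. Since $\mathcal U$ is normal, $\pi$ defines a morphism $\mathcal U\to\cB(Y)$.

By Proposition \ref{prop:bound} for $\overline Y$, this morphism is equidimensional. The preimage of the singular locus therefore has codimension at least two, and the preimage of the smooth locus is simply connected. A dominant morphism of smooth connected spaces with irreducible general fiber is surjective on fundamental groups. The lemma follows.
\end{proof}

\subsection{Semisimple residues}

Fix a parabolic subgroup $P\subset\Gamma$, with $\fl$ and $\fz$ as before. It comes from parabolic subgroups $P_x\subset G$, with Levi factors $L_x$. For $\lambda=(\lambda_x)\in\fz$, let $\cN_\lambda$ be the fiber of $\cN_\fz\to\fz$; see \eqref{eq:Na}. It is irreducible of dimension $2s$, where
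$$
s=(g-1)\dim G+\dim\Gamma/P .
$$
By Theorem \ref{thm:fibers} for $\Gamma/[P,P]$, the Hitchin fibers in $\cN_\fz$ have dimension $s$. So $h(\cN_\lambda)$ has dimension at least $s$.

\begin{proposition}\label{prop:ss}
Assume that the centralizer of $\lambda$ in $\fk$ is $\fl$. Then the closure $\cA_\lambda$ of $h(\cN_\lambda)$ is isomorphic to an affine space, and the general fiber of $\cN_\lambda\to\cA_\lambda$ is irreducible.
\end{proposition}

\begin{proof}
By the assumption, $\lambda+\fp_u$ is a single $P$--orbit. So $\cN_\lambda$ parametrizes the stable Higgs bundles with residue conjugate to $\lambda$.

\emph{Step 1: local equations.} Fix $x\in D$ and a coordinate $t$ at $x$. The operator $\ad\lambda_x$ is invertible on $\fg/\fl_x$. Removing the components outside $\fl_x$ order by order, we find a formal trivialization in which
\begin{equation}\label{eq:nf}
\theta=(\lambda_x+t\,y(t))\,\frac{dt}{t},\qquad y(t)\in\fl_x[[t]].
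\end{equation}
Let $q_j$ be homogeneous generators of $\C[\fl_x]^{L_x}$, of degrees $e_j$, and put $\widehat q_j(v)=q_j(v-\lambda_x)$. The map $\fl_x/\!\!/L_x\to\fg/\!\!/G$ is \'etale at the image of $\lambda_x$. So the $\widehat q_j$ are formal coordinates on $\fg/\!\!/G$ at that point.

For $b\in\cB$ write $b_i=\sum_kb_{i,k}t^k\,(dt/t)^{d_i}$, and regard $b$ near $x$ as an arc $b(t)$ in $\fg/\!\!/G$. If $b=h(E,\theta)$, then \eqref{eq:nf} shows that $b(0)$ is the image of $\lambda_x$ and that
\begin{equation}\label{eq:q}
\widehat q_j(b(t))=t^{e_j}q_j(y(t)).
\end{equation}
Let $\cA\subset\cB$ be defined by requiring, at every $x\in D$, that $b(0)$ is the image of $\lambda_x$ and that $t^{e_j}$ divides $\widehat q_j(b(t))$ for all $j$. Then $h(\cN_\lambda)\subset\cA$.

\emph{Step 2: $\cA$ is an affine space.} We have $H^1(X,K_X^{d_i})=0$, because $d_i\geq2$. Hence the coefficients $b_{i,k}$ with $k<d_i$, taken at all points of $D$, are independent linear forms on the $i$-th summand of $\cB$. Call them coordinates of order $k$. Complete them by auxiliary coordinates on each summand.

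The equations of order zero fix the coordinates of order zero. For $k\geq1$, there is an equation of order $k$ at $x$ for each $j$ with $e_j>k$. It has the form
\begin{equation}\label{eq:tri}
\sum_{i:\,d_i>k}\frac{\partial\widehat q_j}{\partial p_i}(\lambda_x)\,b_{i,k}=R_{j,k}.
\end{equation}
Here $R_{j,k}$ is a polynomial in the auxiliary coordinates and the coordinates of order less than $k$. Indeed, a summand with $d_i\leq k$ has no other coordinates.

We claim that the rows of the constant matrix in \eqref{eq:tri} are independent. Otherwise, at $\lambda_x$, a nontrivial combination of the $d\widehat q_j$ with $e_j>k$ would be a combination of the $dp_i$ with $d_i\leq k$. But $p_i(\lambda_x+v)$ is an $L_x$--invariant polynomial in $v$ of degree at most $d_i$. So these $dp_i$ lie in the span of the $d\widehat q_j$ with $e_j\leq k$, a contradiction.

We can therefore solve the equations successively for $k=1,2,\ldots$. This presents $\cA$ as the graph of a polynomial map, of codimension $\sum_x\sum_je_j$. The sum of the degrees of a reductive group is the dimension of a Borel subgroup. Thus
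$$
\dim\cA=(g-1)\dim G+\sum_{x\in D}\Big(\sum_id_i-\sum_je_j\Big)=s .
$$
It follows that $\cA_\lambda=\cA$.

\emph{Step 3: a dense open set.} Let $\cN'\subset\cN_\lambda$ be defined by three conditions:
\begin{enumerate}
\item[(a)] the cameral cover is integral, and it has a simple branch point for each $W$--orbit of roots;
\item[(b)] at each $x\in D$, the element $y(0)$ is regular semisimple in $\fl_x$;
\item[(c)] $\theta$ is regular at each point of $X\setminus D$.
\end{enumerate}
Conditions (a) and (b) are open and depend only on $b=h(E,\theta)$, by \eqref{eq:q}. Under (b), the order of the discriminant at $x$ is the number of roots of $L_x$. So the other zeros of the discriminant cannot approach $D$, and (c) is open too.

To see that $\cN'$ is nonempty, take a general Higgs bundle without poles. It satisfies (a). Trivialize it over $D$ so that the value of its Higgs field at $x$ is a regular semisimple element of $\fg$ lying in $\fl_x$. By Lemma \ref{lem:res} it can be deformed in $\cF$ to have residue $\varepsilon\lambda$, with $\varepsilon\neq0$ small. The element $y(0)$ is then the $\fl_x$--component of the constant term of the Higgs field. So (a) and (b) hold, and we rescale to get residue $\lambda$. Finally, at the finitely many irregular points outside $D$, reglue the formal disc using the Kostant section. This gives (c) without changing $b$. The result is stable by (a), and there is only one topological type.

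\emph{Step 4: the fibers of $\cN'$.} Let $J_b$ be the regular centralizer group scheme on $X$. The Picard stack $\mathcal P_b$ of $J_b$--torsors acts on the Higgs bundles over $b$, preserving their local isomorphism type \cite[Section 4.3]{Ng}. It is connected when $G$ is simply connected and the inertia groups of the normalized cameral cover generate $W$ \cite[Proposition 4.10.3]{Ng}. This holds under (a).

Take two points of $\cN'$ over $b$. They are isomorphic at the generic point of $X$, since a torsor under a torus over $\C(X)$ is trivial. They are isomorphic on the formal disc at each point outside $D$, by (c) and Kostant's theorem. At $x\in D$, equation \eqref{eq:q} shows that their series $y(t)$ have the same $L_x$--invariants. By (b), these series are conjugate under $L_x(\C[[t]])$.

Compare these local isomorphisms with the generic one. This gives finitely many sections of $J_b$ on punctured discs. They define a $J_b$--torsor which carries one point to the other. So each nonempty fiber of $\cN'$ is one $\mathcal P_b$--orbit, hence irreducible. As $\cN'$ is dense and open in $\cN_\lambda$, the proof is complete.
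\end{proof}

\subsection{Moving the eigenvalues of the residue}

Put $\cB_\fz=\cB(\Gamma/[P,P])$. The connected group $P/[P,P]$ fixes every function algebraic over the Hitchin functions. So $\pi$ descends to an equidimensional surjection $\cN_\fz\to\cB_\fz$. The components of $\lambda$ are integral over the Hitchin functions, so $\lambda$ factors through $\cB_\fz$.

\begin{proposition}\label{prop:smooth}
The variety $\cB_\fz$ is an affine space, and the linear coordinates of $\fz$ are part of a homogeneous coordinate system on it.
\end{proposition}

\begin{proof}
Take a general $\lambda_0\in\fz$. The fiber of $\cB_\fz$ over $\lambda_0$ is reduced. It is the image of $\cN_{\lambda_0}$, so it is irreducible. By Proposition \ref{prop:ss}, it is finite and birational over the affine space $\cA_{\lambda_0}$, hence isomorphic to it. This smooth fiber has codimension $\dim\fz$ and is cut out by $\dim\fz$ equations. So $\cB_\fz$ is smooth along it. By scaling, $\cB_\fz$ is smooth along the fiber over $\varepsilon\lambda_0$ for every $\varepsilon\neq0$.

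We now work analytically near the vertex $o$. Choose a point $m\in\pi^{-1}(o)$ in an orbifold chart of $\cN_\fz$. The fiber $\pi^{-1}(o)$ has dimension $s$, and it lies in the fiber over $0$ of the smooth map $\lambda$. Cut the chart by $s$ general hyperplanes through $m$. This gives a manifold $V$ on which $\lambda$ is a submersion, and which meets $\pi^{-1}(o)$ only at $m$. After shrinking, $\pi$ restricts to a finite surjection
$$
f:V\longrightarrow\Omega
$$
onto a neighborhood of $o$. Let $\delta$ be its degree. Since $\cB_\fz$ is a cone, Lemma \ref{lem:sc} allows us to take $\Omega$ arbitrarily small with simply connected smooth locus $\Omega^{\rm reg}$.

We claim that $\Omega^{\rm reg}$ has a nowhere vanishing holomorphic form $\eta$ of top degree. The double dual of the pullback of the canonical sheaf of $\Omega$ is a line bundle on $V$, and we may assume that it is trivial. Taking norms, the $\delta$-th power of the canonical bundle of $\Omega^{\rm reg}$ has a nowhere vanishing section. The $\delta$-th roots of this section form an unramified covering of $\Omega^{\rm reg}$. The covering splits, which proves the claim.

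Let $u\in\fz$. Choose a vector field $v$ on $V$ with $d\lambda(v)=u$, and put
$$
\beta=\frac1\delta\,\mathrm{Tr}_f(\iota_vf^*\eta).
$$
The trace of a holomorphic form under a finite map of manifolds is holomorphic \cite{Gr}. So $\beta$ is holomorphic on $\Omega^{\rm reg}$. Define a vector field $w_u$ there by $\iota_{w_u}\eta=\beta$.

For a linear function $\ell$ on $\fz$, we have $d(\ell\circ\lambda)\wedge\iota_vf^*\eta=\ell(u)f^*\eta$. Taking traces gives $d(\ell\circ\lambda)\wedge\beta=\ell(u)\eta$. In other words,
\begin{equation}\label{eq:lift}
d\lambda(w_u)=u .
\end{equation}
By normality, $w_u$ extends to a derivation of the structure sheaf of $\Omega$. It therefore generates a local flow of automorphisms \cite{Ka}.

Take $u=\lambda_0$. By \eqref{eq:lift}, the flow carries $o$ to a point over $\varepsilon\lambda_0$, which is a smooth point. Hence $o$ is a smooth point. A positively graded algebra which is regular at its vertex is a polynomial algebra. Equation \eqref{eq:lift} also shows that $\lambda$ is a submersion at $o$, and this gives the last assertion.
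\end{proof}

\subsection{The base for an arbitrary framing}

\begin{theorem}\label{thm:base}
Let $G$ be semisimple and simply connected, and let $H\subset\Gamma$ be any closed subgroup. Then $\cB(\Gamma/H)$ is an affine space of dimension $d-c$. The morphism
$$
\pi:\cM(\Gamma/H)\longrightarrow\cB(\Gamma/H)
$$
is flat and surjective, with irreducible general fiber. In particular, this holds for $\cM_{FH}(G)$ with any subgroups $H_x$.
\end{theorem}

\begin{proof}
First let $H=S$ be horospherical, with $P$ and $\fa\subset\fz$ as before. By Proposition \ref{prop:smooth}, the preimage $\cB_\fa\subset\cB_\fz$ of $\fa$ is an affine space. Over $\cB^{\rm int}$, the map $\cN_\fz\to\cB_\fz$ is proper, with normal target and connected general fiber. By Zariski's connectedness theorem, all its fibers over $\cB^{\rm int}$ are connected.

A general point of $\cB_\fa$ lies over $\cB^{\rm int}$, by Lemma \ref{lem:res}. So the general fiber of the surjection $\cN_\fa\to\cB_\fa$ is connected and smooth, hence irreducible. Since $\cB_\fa$ is normal and finite over $\cB$, we conclude that $\cB(\Gamma/S)=\cB_\fa$.

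Now let $Y=\Gamma/H$ be arbitrary, and take $S$ and $\Sigma$ from Theorem \ref{thm:hor}. The function field of $\cM(\Gamma/S)$ is algebraically closed in that of $\cM(\Gamma/S)\times T^*\Sigma$. By Theorem \ref{thm:fibers}(1), the integral closure of the Hitchin functions on $\widetilde\cM(Y)$ is therefore $\C[\cB_\fa]$. Taking Galois invariants gives
\begin{equation}\label{eq:quot}
\cB(Y)=\cB_\fa/W_Y .
\end{equation}
So near its vertex $\cB(Y)$ is a quotient $\C^{d-c}/\Pi$, where the finite group $\Pi$ acts freely in codimension one. Since $\cB(Y)$ is a cone, $\Pi$ is the fundamental group of its smooth locus. By Lemma \ref{lem:sc} it is trivial. Thus $\cB(Y)$ is smooth at the vertex, and it is an affine space.

Finally, $\pi$ is equidimensional with smooth source and target, so it is flat. The other assertions were noted before Lemma \ref{lem:sc}.
\end{proof}

\begin{remark}
By \eqref{eq:quot} and the Chevalley--Shephard--Todd theorem, $W_Y$ acts as a reflection group on the whole of $\cB_\fa$. Knop's theorem is the corresponding statement for its quotient $\fa$.
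\end{remark}

\section{A framing with no holomorphic completion}\label{se6}

The additional functions in Corollary \ref{cor:aci} are rational. We show that in general they cannot be holomorphic.

Let $G=\mathrm{SL}(2,\C)^5$, with the sum of the trace forms, and let $D=\{x\}$. Choose distinct numbers $z_1,\ldots,z_5$. Identify the upper unipotent subgroup of $G$ with $\C^5$, and put
$$
U'=\Big\{u\in\C^5\ \Big|\ \sum u_i=\sum z_iu_i=0\Big\}.
$$
Let $H_x$ be generated by $U'$ and the diagonally embedded diagonal torus of $\mathrm{SL}(2,\C)$.

\begin{theorem}\label{thm:example}
For this framing there are $d-1$ independent Hitchin functions. Every holomorphic function on $\cM_{FH}(G)$ which Poisson commutes with them is functionally dependent on them.
\end{theorem}

\begin{proof}
The space $\fh^\perp$ consists of the tuples of matrices
$$
\begin{pmatrix}a_i&b_i\\ \ell_i(v)&-a_i\end{pmatrix},\qquad v\in\C^2,\quad \ell_i(v)=v_1-z_iv_0,\quad \sum a_i=0 .
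$$
A general adjoint orbit $O$ is given by $a_i^2+b_i\ell_i(v)=\lambda_i^2$, with all $\lambda_i\neq0$. Let $R\subset O\cap\fh^\perp$ be the open set where no $\ell_i(v)$ vanishes. On $R$ the $b_i$ are determined by $a$ and $v$. The torus scales $v$, and $U'$ acts by $a_i\mapsto a_i+u_i\ell_i(v)$. Hence the covector $\sum a_i\,d\ell_i/\ell_i$ defines a surjective submersion
$$
R\longrightarrow T^*(\mathbb P^1\setminus\{z_1,\ldots,z_5\})
$$
whose fibers are the $H_x$--orbits. In coordinates it is given by $z=v_1/v_0$ and $p=\sum a_i/(z-z_i)$.

By Theorem \ref{thm:hor}, the invariants of the moment map have rank $r$, and a general $\Gamma$--orbit in $T^*Y$ has codimension $2c+r$. Here $r=5$ and $2c+r=7$. So $c=1$, which gives the first assertion.

We claim that an $H_x$--invariant holomorphic function $\varphi$ on $O\cap\fh^\perp$ is constant on $R$. Compactify $T^*\mathbb P^1$ to a ruled surface. For each $i$, blow up the point at infinity of the fiber over $z_i$. The exceptional curve has the coordinate $(z-z_i)p$. Blow up its two points $\pm\lambda_i$. Along the two new curves, away from the first exceptional curve, we have coordinates
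$$
y=z-z_i,\qquad w=p\mp\lambda_i/y .
$$
Fix $j\neq i$. Put $v=(1,z_i+y)$, $a_i=\pm\lambda_i+yw'$ and $a_j=-a_i$, and let the other $a_k$ vanish. Then all the $b_k$ are holomorphic along $y=0$. Moreover $(y,w')\mapsto(y,w)$ is a change of coordinates along this line. Thus $\varphi$ extends holomorphically across the ten new curves.

The remaining boundary consists of the section at infinity, the five first exceptional curves and the five fibers. Their self-intersections are $-3$, $-3$ and $-1$ respectively. Contracting the fibers leaves a $(-3)$--curve met by five disjoint $(-2)$--curves. This configuration is negative definite, because $3>5/2$. By Grauert's criterion it contracts to a normal point. So $\varphi$ extends to a compact normal surface, and it is constant. This proves the claim.

Let $\psi$ be a holomorphic function commuting with the Hitchin functions. Regard it as a $\Gamma$--invariant function of $(m,\alpha)\in\cF\times_\fk T^*Y$. Fix a general $m$, with residue $\xi\in O$. The invariant polynomials of the residue are Hitchin functions, and their flows move $\alpha$ by the maximal torus $\Gamma_\xi$. So $\psi(m,\cdot)$ is a $\Gamma_\xi$--invariant function on $\mu_Y^{-1}(\xi)$. Equivalently, it is an $H_x$--invariant function on $O\cap\fh^\perp$. By the claim, it is locally constant near a general $\alpha$.

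At a general point, the Hitchin vector fields span a space of dimension $d-1$, and they preserve the $\Gamma$--orbit of $\alpha$. Moving $\alpha$ in $\mu_Y^{-1}(\xi)$ gives two further directions, since $R/H_x$ is a surface. Together these span the kernel of $dh$, which has dimension $d+1$. Hence $d\psi$ vanishes on this kernel.
\end{proof}

\begin{remark}\label{rem:BJ}
The subgroup in Theorem \ref{thm:example} is not reductive. For any $H$, the functions in $\C[\fh^\perp]^H$ pull back to $\cM(\Gamma/H)$ and commute with the Hitchin functions. A Poisson commutative subalgebra of transcendence degree $c+r$ would complete the Hitchin system by regular functions. For reductive $H$, the existence of such a subalgebra is the complex form of a conjecture of Bolsinov and Jovanovi\'c \cite{BJ}, which we do not settle.
\end{remark}

\end{document}
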